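\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\title{Uniform asymptotics for the localization length and the density of states near a band edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\pp}{{\bf p}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\Bi}{{\rm Bi}}
\newcommand{\dd}{{\rm d}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\vspace{.2cm}}

\begin{document}
\maketitle

\begin{abstract}
The Lyapunov exponent and the integrated density of states of a weakly random Jacobi matrix are calculated near a band edge, with relative errors that are small uniformly in the energy. In the gap, the density of states is given, prefactor included, in terms of the area of a planar set. Under two mild conditions this formula holds up to the edge of the random spectrum.
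\end{abstract}

\section{Main results and plan of the paper}

This paper is about weak random perturbations of a periodic Jacobi matrix. Near a band edge $E_b$ of the periodic operator, we determine the Lyapunov exponent and the integrated density of states (IDS) up to a factor tending to $1$, uniformly in the energy $E$ and the coupling constant $\lambda$. This includes the part of the gap which the disorder fills with spectrum.

\vspace{.2cm}

Inside a band the Lyapunov exponent is of order $\lambda^2$ \cite{PF}. Derrida and Gardner \cite{DG} found by a formal expansion that it is of order $\lambda^{2/3}$ at a band edge. The scaling function there is that of the white noise potential, solved in \cite{FL,Hal}; see \cite{CLTT} for a systematic account. Sadel and Schulz-Baldes \cite{SS} proved a scaling diagram along the curves $E=E_b+\epsilon\lambda^\eta$. Their result on the Lyapunov exponent requires $\eta>\frac45$. In the gap and for $\eta<\frac43$, they bound the IDS by a power of $\lambda$ and leave its asymptotics open.

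Exponentially small upper bounds on the IDS at weak disorder are due to Klopp \cite{Klo}. For fixed $\lambda$, the Lifshitz tail at the edge of the random spectrum is treated on a logarithmic scale in \cite{S} and on a doubly logarithmic scale in \cite{EM}. Finer descriptions appear in the physics literature \cite{NL,LN}, and Kotani \cite{Kot} obtained precise asymptotics for continuum models with potentials of Poisson type. We know of no earlier proof of asymptotics with prefactor for the IDS in the gap of the present model.

\vspace{.2cm}

The setting is that of \cite{SS}. Fix $\hat t_l>0$ and $\hat v_l\in\RR$ for $l=1,\ldots,L$. Let $\sigma=(\tilde t_1,\ldots,\tilde t_L,\tilde v_1,\ldots,\tilde v_L)\in[-1,1]^{2L}$ have a centered law $\pp$, with expectation $\EE$. On each cell of $L$ consecutive sites, an independent copy of $\sigma$ defines the coefficients $t_l=\hat t_l+\lambda\tilde t_l$ and $v_l=\hat v_l+\lambda\tilde v_l$ of
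$$
(H_\lambda\psi)(n)\;=\;t(n+1)\psi(n+1)+v(n)\psi(n)+t(n)\psi(n-1)\;.
$$
Let $\gamma_\lambda(E)$ and $\Nn_\lambda(E)$ be the Lyapunov exponent and the IDS. The transfer matrix over a cell is
$$
\Tt^E_{\lambda,\sigma}\;=\;\prod_{l=L}^1\begin{pmatrix}(E-v_l)/t_l&-t_l\\ 1/t_l&0\end{pmatrix}.
$$
Let $E_b$ be a band edge of $H_0$ without band touching. Thus $\Tr\,\Tt^{E_b}_{0}=2\tau$ with $\tau=\pm1$, and $x=\partial_E\Tr\,\Tt^E_0|_{E=E_b}\neq0$. Set
$$
\xi_\sigma=\tau\,\partial_\lambda\Tr\,\Tt^{E_b}_{\lambda,\sigma}\big|_{\lambda=0}\,,\qquad
s_0=\EE\,\xi_\sigma^2\,,\qquad s=\lambda^2s_0\,,\qquad x_*=\max_{\sigma\in{\rm supp}\,\pp}(-\xi_\sigma)\,.
$$
As in \cite{SS}, we assume $s_0>0$. Then $x_*>0$, since $\xi_\sigma$ is centered. The energy is measured by
\begin{equation}\label{eq-mu}
\mu\;=\;-\det\big(\EE\log(\tau\Tt^E_{\lambda,\sigma})\big)\;=\;\tau x\,(E-E_b)+\Oo\big((E-E_b)^2+\lambda^2\big)\;,
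\end{equation}
so that $\mu>0$ corresponds to the gap. The density of states is measured by
$$
\Rr\;=\;L\,|\Nn_\lambda(E)-\Nn_0(E_b)|\;.
$$
The difference inside the modulus is non-negative at a lower band edge and non-positive at an upper one. Finally put $\rho=(|\mu|^{3/2}+s)^{1/3}$ and
$$
\Omega_*(\mu,s)\;=\;\Big(\frac s2\Big)^{1/3}\,\frac{\Bi'(y)-i\Ai'(y)}{\Bi(y)-i\Ai(y)}\bigg|_{y=(2/s)^{2/3}\mu}\,,
\qquad \Rr_*\;=\;\frac1\pi\,\Im m\,\Omega_*\;.
$$
All statements concern $|E-E_b|\le\epsilon_0$ and $0<\lambda\le\epsilon_0$ with $\epsilon_0$ small. The constants $\epsilon_0,c,C$ and those in $\Oo$ depend only on $H_0$, $E_b$, $\pp$ and, where it occurs, $\delta$.

\begin{theo}\label{theo-1}
One has
$$
\big|\,L\gamma_\lambda(E)+i\pi\Rr-\Omega_*(\mu,s)\,\big|\;\le\;C\Big(\frac{\lambda^2}{\rho}+\frac{\lambda^3}{\rho^3}\Big)\;.
$$
In particular, $L\gamma_\lambda(E)=\Re e\,\Omega_*\,\big(1+\Oo(\rho+\lambda^{1/3})\big)$. If $\mu\le0$, also $\Rr=\Rr_*\big(1+\Oo(\lambda^{1/3})\big)$.
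\end{theo}

Further in the gap, $\Rr$ is much smaller than this error. It is governed by
$$
\Ss\;=\;{\rm Area}\,\Big\{u\in\RR^2\;:\;\EE\,\exp\big(\iota\det(u,\Tt^E_{\lambda,\sigma}u)\big)\le1\Big\}\;,
$$
where $\iota=\pm1$ is the sign of the semidefinite quadratic form $\det(u,\Tt^{E_b}_0u)$. The white noise counterpart of $\Ss$ is $\Ss_*=8\mu^{3/2}/(3s)$. Close to the edge of the random spectrum we use two conditions.

\vspace{.1cm}

\noindent (T) There is an $A$ such that $\pp(\xi_\sigma+x_*\le r)\ge c\,r^A$ for $0<r\le1$.

\noindent (E) There is a $\sigma_*\in{\rm supp}\,\pp$ such that $\xi_\sigma+x_*\ge c\,|\sigma-\sigma_*|$ on ${\rm supp}\,\pp$.

\vspace{.1cm}

\noindent Condition (T) is the usual one in the theory of Lifshitz tails. Condition (E) always holds for the Anderson model. If $\pp$ has finite support, (T) is automatic, and (E) says that $\xi_\sigma$ is minimal at only one atom.

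\begin{theo}\label{theo-2}
Let $\delta>0$ and $\mu\ge0$. Suppose that one of the following holds.

\noindent {\rm (i)} $\mu\le(x_*-\delta)\lambda$, with no condition on $\pp$.

\noindent {\rm (ii)} {\rm (T)} holds and $\mu\le x_*\lambda-C_0\lambda^2$, where $C_0$ is a sufficiently large constant.

\noindent {\rm (iii)} {\rm (T)} and {\rm (E)} hold, and $|\Tr\,\Tt^E_{\lambda,\sigma_*}|<2$.

\noindent Then
\begin{equation}\label{eq-main}
\Rr\;=\;\Rr_*\;e^{\Ss_*-\Ss}\,\big(1+\Oo(\lambda^{1/6})\big)\;.
\end{equation}
If moreover $\mu\ge\delta\lambda$, then
\begin{equation}\label{eq-main2}
\Rr\;=\;\frac{\sqrt\mu}{\pi}\;e^{-\Ss}\,\big(1+\Oo(\lambda^{1/2})\big)\;.
\end{equation}
In case {\rm (i)} one has $\Ss=\lambda^{-1/2}I(\mu/\lambda)+\Oo(\lambda^{1/2})$, where
$$
I(a)\;=\;\int_{-\sqrt a}^{\sqrt a}Q(a-t^2)\,\dd t
$$
and $Q$ is the inverse function of $p\mapsto p^{-1}\log\EE\,e^{-p\xi_\sigma}$.

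Finally, $\Rr=0$ if $\mu\ge x_*\lambda+C_0\lambda^2$, and also if {\rm (E)} holds and $|\Tr\,\Tt^E_{\lambda,\sigma_*}|\ge2$.
\end{theo}

Thus, under (T) and (E), the two theorems cover every energy near $E_b$. As an example take the Anderson model, with $L=1$, $t=1$ and potential $\lambda\tilde v$, at $E_b=2$, and assume (T). Then, uniformly for $2+\delta\lambda\le E<2+\lambda\max\tilde v$,
\begin{equation}\label{eq-Anderson}
1-\Nn_\lambda(E)\;=\;\frac{\sqrt{E-2}}{\pi}\,
\exp\left(-2\int_0^\infty{\rm arcosh}_+\Big(\frac E2-\frac{\log\EE\,e^{\lambda p\tilde v}}{2p}\Big)\dd p\right)\big(1+\Oo(\lambda^{1/2})\big),
\end{equation}
where ${\rm arcosh}_+$ vanishes below $1$. Along the curves of \cite{SS} one obtains the diagram for all $\eta>0$.

\begin{coro}\label{coro}
Let $E=E_b+\epsilon\lambda^\eta$ with $\eta>0$, and set $a=\tau x\epsilon$. Write $\sim$ if the ratio of both sides is $1+\Oo(\lambda^{\delta'})$ for some $\delta'>0$, with constants depending on $\epsilon$ and $\eta$.

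\noindent {\rm (i) (Elliptic regime)} If $\eta<\frac43$ and $a<0$, then $L\gamma_\lambda\sim\frac{s_0}{8|a|}\lambda^{2-\eta}$ and $\Rr\sim\frac1\pi\sqrt{|a|}\,\lambda^{\eta/2}$.

\noindent {\rm (ii) (Parabolic regime)} If $\eta=\frac43$, then $L\gamma_\lambda+i\pi\Rr\sim\lambda^{2/3}\Omega_*(a,s_0)$. If $\eta>\frac43$, this holds with $a$ replaced by $0$.

\noindent {\rm (iii) (Hyperbolic regime)} If $\eta<\frac43$ and $a>0$, then $L\gamma_\lambda\sim\sqrt a\,\lambda^{\eta/2}$. If also $\eta>1$, or $\eta=1$ and $a<x_*$, then
$$
\Rr\;\sim\;\frac{\sqrt a}{\pi}\,\lambda^{\eta/2}\,\exp\big(-\lambda^{-1/2}I(a\lambda^{\eta-1})\big)\;.
$$
If $\eta<1$, or $\eta=1$ and $a>x_*$, then $\Rr=0$ for small $\lambda$.
\end{coro}

Let us add some comments. At $\mu=0$ one has $\Re e\,\Omega_*=0.2893\ldots s^{1/3}$. This confirms the value of \cite{DG}, which was questioned in \cite{SS}. Next,
$$
I(a)\;=\;\frac{8}{3s_0}\,a^{3/2}+\frac{64\,\EE\,\xi_\sigma^3}{45\,s_0^3}\,a^{5/2}+\Oo(a^{7/2})\;.
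$$
Hence the white noise tail is correct for $\eta>\frac65$, and it fails for $\eta\le\frac65$ if $\EE\,\xi_\sigma^3\ne0$. We show in Section~\ref{sec-appl} that (T) cannot be omitted from Theorem~\ref{theo-2}(iii). If (T) holds but (E) fails, a layer of width $\Oo(\lambda^2)$ at the spectral edge remains untreated. We do not claim that the exponent $\frac16$ is optimal.

\vspace{.2cm}

The proofs build on the method of \cite{SS}, which evaluates averages along the projective dynamics by solving an inhomogeneous equation for a backward operator. Sections~\ref{sec-normal} and \ref{sec-dyn} set up the dynamics. Section~\ref{sec-corr} solves the equation for the white noise operator exactly and controls the solution for all ratios of $\mu$ and $s$. The Fourier transform used there goes back to \cite{Hal}, and the equation is the one satisfied by the Hilbert transform in \cite{CLTT}. In the gap no diffusion approximation is accurate enough, so Sections~\ref{sec-barrier} and \ref{sec-rot} construct sub- and supersolutions for the Markov chain itself. Their form is the WKB ansatz familiar from escape problems for jump processes \cite{KMST}. Semiclassical integrals like $I$ also occur for L\'evy potentials \cite{Kot,GTT}. The main point is an error estimate for this ansatz which stays integrable up to the spectral edge. Section~\ref{sec-appl} concludes the proofs.

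\section{Normal form near a band edge}\label{sec-normal}

The matrix $\tau\Tt^{E_b}_0$ is not the identity, because the identity is a critical point of the trace on ${\rm SL}(2,\RR)$ and $x\ne0$. Hence its logarithm is nilpotent and non-zero. Nearby, $X_\sigma=\log(\tau\Tt^E_{\lambda,\sigma})$ is real, traceless and analytic in $(E,\lambda\sigma)$. As $\pp$ is centered, $\EE X_\sigma=X_\sigma|_{\lambda=0}+\Oo(\lambda^2)$. Together with $\Tr\,e^X=2\cosh\sqrt{-\det X}$, this gives \eqref{eq-mu}.

\begin{lemma}\label{lem-normal}
In a basis depending continuously on $(E,\lambda)$, but not on $\sigma$,
$$
X_\sigma\;=\;\begin{pmatrix}0&\mu\\1&0\end{pmatrix}+\begin{pmatrix}a_1&a_0\\a_2&-a_1\end{pmatrix},
\qquad \EE\,a_j=0\,,\qquad a_j=\lambda\,\xi_{j,\sigma}+r_j\;.
$$
Here the $\xi_{j,\sigma}$ are fixed linear forms in $\sigma$ with $\xi_{0,\sigma}=\xi_\sigma$. The $r_j$ and their gradients in $\sigma$ are $\Oo(\lambda^2+\lambda|\mu|)$.
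\end{lemma}

\proof Choose a vector $e$ outside the kernel of the nilpotent matrix above. Since $(\EE X_\sigma)^2=\mu{\bf 1}$, the basis $(e,\EE X_\sigma e)$ puts $\EE X_\sigma$ in the stated form. The claims on $a_j$ follow from Taylor's formula and $|E-E_b|\le C(|\mu|+\lambda^2)$. At $E=E_b$ one has $\Tr\,e^{X_\sigma}=2+a_0+\Oo(\lambda^2)$, which identifies $\xi_{0,\sigma}$. \qed

\section{Riccati dynamics}\label{sec-dyn}

We work in the basis of Lemma~\ref{lem-normal}. In the coordinate $z=u_1/u_2$ on the circle $\RR\cup\{\infty\}$, the flow $e^{tX_\sigma}u$ becomes
$$
\dot z\;=\;V_\sigma(z)\;=\;\mu-z^2+a_0+2a_1z-a_2z^2\;.
$$
Its time-one map $z\mapsto z^+$ is the action of the transfer matrix, and independent copies of $\sigma$ define a Markov chain. During one step the motion is monotone, with direction given by the sign of $V_\sigma(z)$.

Consider the mean number of turns per step in the direction of decreasing $z$. It is non-negative, because $\infty$ can only be crossed in that direction. By the oscillation theorem (see \cite{JSS}), $L\Nn_\lambda(E)$ is the rotation number of a continuous lift of the projective action, up to a sign and an additive constant. Two continuous lifts over a connected parameter set differ by a constant integer, and the number of turns vanishes at $(E_b,0)$. Therefore the mean number of turns is $\Rr$. In particular,
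\begin{equation}\label{eq-zero}
\Rr=0\quad\mbox{ if for some $z$ one has $V_\sigma(z)\ge0$ for all $\sigma\in{\rm supp}\,\pp$}\;.
\end{equation}

By \cite{FK}, the top Lyapunov exponent of i.i.d.\ bounded matrices in ${\rm SL}(2,\RR)$ is the maximum of the mean logarithmic expansion over the stationary measures of the projective chain. We fix a maximizing measure $\nu$, so that
\begin{equation}\label{eq-Fur}
L\gamma_\lambda(E)\;=\;\int\EE\,\log\frac{|e^{X_\sigma}u|}{|u|}\;\dd\nu\;.
\end{equation}
For every $g\in L^1(\RR)$ one also has
\begin{equation}\label{eq-flux}
-\int\EE\Big(\int_z^{z^+}g\Big)\,\nu(\dd z)\;=\;\Rr\int_\RR g\;,
\end{equation}
where the inner integral is taken along the flow. Indeed, the sum of $-\int_z^{z^+}g$ over $n$ steps differs from $\int_\RR g$ times the number of turns by at most $2\|g\|_1$. Now take the expectation for the stationary chain and divide by $n$.

\section{Corrector for the white noise operator}\label{sec-corr}

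In this section we conjugate by ${\rm diag}(\rho^{-1},1)$. Set $\hat\mu=\mu/\rho^2$ and $\hat s=s/\rho^3$, so that $|\hat\mu|^{3/2}+\hat s=1$. Then $X_\sigma=X_0+Y$ with
$$
X_0=\rho\begin{pmatrix}0&\hat\mu\\1&0\end{pmatrix},\qquad
Y=\frac{a_0}{\rho}\begin{pmatrix}0&1\\0&0\end{pmatrix}+\Oo(\lambda)\,,\qquad\EE\,Y=0\;.
$$
Let $(\kappa,w)=(0,1)$ if $\hat\mu<\frac12$, and $(\kappa,w)=(\sqrt{\hat\mu},\sqrt{\hat s})$ otherwise. In the second case $-\kappa$ is the unstable fixed point of $X_0$, and $w$ is the distance from it at which noise and drift balance. Set $Bu=(u_1+\kappa u_2,\,wu_2)$ and $d=|Bu|/|u|$. One checks directly that
\begin{equation}\label{eq-B}
\|Y\|\le C\lambda/\rho\le Cw\sqrt\rho\,,\qquad\|BX_0B^{-1}\|\le C\rho\,,\qquad\|BYB^{-1}\|\le C\sqrt\rho\;.
\end{equation}

\begin{proposi}\label{prop-corr}
There is a function $\Phi$ on $\RR^2\setminus\{0\}$ such that $\Phi(u)-\log(u_1+iu_2)$ is a smooth function of $z\in\RR\cup\{\infty\}$, that $|D^j\Phi(u)|\le C|Bu|^{-j}$ for $j=1,2,3$, and that
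\begin{equation}\label{eq-Poisson}
D\Phi(u)\,X_0u+\frac{s}{2\rho^2}\,u_2^2\,\partial_1^2\Phi(u)\;=\;\Omega_*(\mu,s)\;.
\end{equation}
\end{proposi}

\proof Let ${\sf A}=\Bi-i\Ai$ and $\beta=(\hat s/2)^{1/3}$. For $t\ge0$ set
$$
\phi(t)={\sf A}(\beta^{-2}\hat\mu+i\beta t)\big/{\sf A}(\beta^{-2}\hat\mu)\,,\qquad f(t)=e^{-i\kappa t/w}\phi(t/w)\;.
$$
Then $\phi''=-(\hat\mu+i\hat st/2)\phi$ and $\phi'/\phi=i\,\Omega_*(\hat\mu+i\hat st/2,\hat s)$.

We claim that $f$ stays in a bounded subset of the Schwartz space of $[0,\infty)$. By \eqref{eq-A1},
$$
|\phi(t)|\;\le\;C\exp\Big(-\int_0^t\Im m\sqrt{\hat\mu+i\hat sr/2}\;\dd r\Big)\;.
$$
For $r\ge1/w$ the integrand is at least $cw$; to see this, treat the cases $\hat\mu\le-\frac12$, $|\hat\mu|<\frac12$ and $\hat\mu\ge\frac12$ separately. Thus $|f(t)|\le Ce^{-ct}$. Moreover,
$$
f'/f\;=\;i\,w^{-1}\big(\Omega_*(\hat\mu+i\hat st/(2w),\hat s)-\kappa\big)\;.
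$$
By \eqref{eq-A2} and $\hat s\le w^2\le1$, this function is bounded at $t=0$, and each of its derivatives is bounded on $[0,\infty)$. The claim follows.

Therefore $\varphi(t)=(f(t)-e^{-t})/t$ also stays in a bounded set of Schwartz functions. Let $\hat\varphi(y)=\int_0^\infty e^{ity}\varphi(t)\,\dd t$. For every $n$, integration by parts gives
$$
\hat\varphi(y)\;=\;\sum_{j<n}\varphi^{(j)}(0)\,(i/y)^{j+1}+(i/y)^n\,\widehat{\varphi^{(n)}}(y)\;.
$$
Hence $\hat\varphi$ is smooth on $\RR\cup\{\infty\}$, with uniform bounds. Define
$$
\Phi(u)\;=\;\log(\tilde u_1+i\tilde u_2)-\hat\varphi(\tilde u_1/\tilde u_2)\,,\qquad\tilde u=Bu\;.
$$
The first two assertions follow, since $\|B\|\le C$ and $\det B>0$. Furthermore $\Phi=\log u_2+F(z)$ with $F'(z)=-i\int_0^\infty e^{itz}\phi(t)\,\dd t$. Two integrations by parts give
$$
z^2F'\;=\;z+i\phi'(0)+i\int_0^\infty e^{itz}\phi''(t)\,\dd t\;.
$$
The equation for $\phi$ now yields $z+(\hat\mu-z^2)F'+\frac{\hat s}2F''=-i\phi'(0)=\Omega_*(\hat\mu,\hat s)$. Multiplied by $\rho$, this is \eqref{eq-Poisson}. \qed

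The derivatives of $\Phi$ are large near the unstable fixed point. The chain rarely visits this region:

\begin{lemma}\label{lem-moment}
One has $\int d^{-3}\,\dd\nu\le C$.
\end{lemma}

\proof As $d\ge cw$, we may assume that $w$ is less than a small constant. In particular $\hat\mu\ge\frac12$. Put $y=z+\kappa$ and $d_1=(y^2+4w^2)^{1/2}$, so that $d\ge c\min\{1,d_1\}$. Let $W$ be a function on the circle which equals $d_1^{-3}$ for $|y|\le\frac12$ and has bounded $C^2$-norm outside $|y|\le\frac14$.

For $|y|\ge\frac13$ one has $|\EE\,W(z^+)-W(z)|\le C(\|X_0\|+\EE\|Y\|^2)\le C\rho$, because $\EE\,Y=0$. For $|y|\le\frac13$, expanding $z^+$ in $Y$ gives $z^+-z=a_0/\rho+\Oo(\rho d_1)=\Oo(\sqrt\rho\,d_1)$ and
$$
\EE(z^+-z)=\rho\,y(2\kappa-y)+\Oo(\rho^2|y|+\rho w^2)\,,\qquad
\EE(z^+-z)^2=\rho w^2+\Oo(\rho^{3/2}d_1^2)\;.
$$
Since $2\kappa-y\ge1$,
$$
y(2\kappa-y)W'+\frac{w^2}2W''\;\le\;-\,\frac{3y^4+6y^2w^2+6w^4}{d_1^4}\,W\;\le\;-\frac38\,W\;.
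$$
Taylor's formula thus gives $\EE\,W(z^+)-W(z)\le\rho W\,(-\frac38+C\sqrt\rho+Cw)\le-\frac14\rho W$. Integration against $\nu$ shows that $\int_{|y|\le1/3}W\,\dd\nu\le C$. \qed

\begin{proposi}\label{prop-step}
For $|u|=1$ let $\Delta(X)=\Phi(e^Xu)-\Phi(u)$, with the branch of $\Phi$ continued along the flow. Then
$$
\big|\EE\,\Delta(X_\sigma)-\Omega_*(\mu,s)\big|\;\le\;C\,d^{-3}\big(\lambda^2/\rho+\lambda^3/\rho^3\big)\;.
$$
\end{proposi}

\proof Let $X=tX_0+t'Y$ with $t,t'\in[0,1]$. By \eqref{eq-B}, $|Be^Xu|$ is comparable to $d$. So the first three derivatives of $\Delta$ at $X$ are $\Oo(d^{-3})$. Since $\EE\,Y=0$,
$$
\EE\,\Delta(X_0+Y)\;=\;\Delta(X_0)+\tfrac12\,\EE\,D^2\Delta(0)[Y,Y]+\Oo\big(d^{-3}(\rho\,\lambda^2/\rho^2+\lambda^3/\rho^3)\big)\;.
$$
The form of $Y$ and $\EE\,a_0^2=s+\Oo(\lambda^3+\lambda^2|\mu|)$ give
$$
\EE\,D^2\Delta(0)[Y,Y]\;=\;s\rho^{-2}\,u_2^2\,\partial_1^2\Phi(u)+\Oo(d^{-3}\lambda^2/\rho)\;.
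$$
Integrating \eqref{eq-Poisson} along $e^{tX_0}u$ gives
$$
\Delta(X_0)\;=\;\Omega_*-\tfrac12\,s\rho^{-2}\,u_2^2\,\partial_1^2\Phi(u)+\Oo(d^{-3}\lambda^2/\rho)\;.
$$
The terms containing $\partial_1^2\Phi$ cancel. \qed

\section{The barrier in the gap}\label{sec-barrier}

In this section and the next we assume one of the hypotheses (i)--(iii) of Theorem~\ref{theo-2}. Return to the basis of Lemma~\ref{lem-normal} and set
$$
h=\sqrt\lambda\,,\qquad z=h\zeta\,,\qquad k=\sqrt{\mu/\lambda}\,,\qquad v=k^2-\zeta^2\;.
$$
Then $k^2\le x_*+1$. In case (iii) this holds because otherwise $V_{\sigma_*}(0)>0$, and $X_{\sigma_*}$ would have real eigenvectors. The flow is $\dot\zeta=hU_\sigma(\zeta)$ with
\begin{equation}\label{eq-U}
U_\sigma(\zeta)\;=\;\lambda^{-1}V_\sigma(h\zeta)\;=\;v+\xi_\sigma+2h\,\xi_{1,\sigma}\,\zeta+\Oo\big(h^2(1+\zeta^2)\big)\,,\qquad\EE\,U_\sigma=v\;.
\end{equation}
We mostly drop the index $\sigma$, and write one step as $\zeta^+=\zeta+hD$. Fix $v_0>0$ with $\pp(\xi_\sigma\ge6v_0)>0$, and put $\zeta_j=\sqrt{k^2+jv_0}$ and $J=[-\zeta_4,\zeta_4]$. On $J$ one has $\pp(U\ge v_0)\ge c$. The largest available speed against the drift is
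$$
m(\zeta)\;=\;\max_{\sigma\in{\rm supp}\,\pp}(-U_\sigma(\zeta))\;=\;x_*-v+\Oo(h|\zeta|+h^2)\;.
$$
Its minimum tends to $0$ at the spectral edge, and no constant below depends on this minimum.

\begin{lemma}\label{lem-m}
On $J$ the function $m$ is positive, $\sqrt m$ is $C$-Lipschitz, and $\int_Jm^{-1/4}\le C$. Moreover, for some $A$ and all $\sigma\in{\rm supp}\,\pp$,
$$
|U_\sigma'|\le C(\sqrt m+|U_\sigma|)\,,\qquad\pp(U\le-m/2)\ge c\,m^A\;.
$$
\end{lemma}

\proof In case (i) one has $m\ge\delta/2$ and $U+m=\xi_\sigma+x_*+\Oo(h)$, which gives all the claims.

In case (ii), $x_*-v\ge C_0h^2+\zeta^2$. For large $C_0$, the terms $\Oo(h|\zeta|+h^2)$ in $U$ and $m$ are at most $\frac1{10}(x_*-v)$. Hence $m\ge c(h^2+\zeta^2)$ and $|U'|\le C(|\zeta|+h)\le C\sqrt m$. Also $U\le-m/2$ whenever $\xi_\sigma+x_*\le m/4$, so (T) applies.

In case (iii), Lemma~\ref{lem-normal} and (E) give
\begin{equation}\label{eq-E}
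U_\sigma-U_{\sigma_*}=(\xi_\sigma+x_*)(1+\Oo(h))\,,\qquad U_\sigma'-U'_{\sigma_*}=\Oo\big(h(\xi_\sigma+x_*)\big)\;.
\end{equation}
Thus $m=-U_{\sigma_*}$. This is a quadratic polynomial with leading coefficient close to $1$. It has no real zero, since $|\Tr\,\Tt^E_{\lambda,\sigma_*}|<2$. This gives the claims on $m$, and the other two follow from \eqref{eq-E} and (T). \qed

For $\zeta\in J$ the variable $U$ takes both signs. Hence
$$
\Psi(p,\zeta)\;=\;\EE\int_0^Ue^{-py}\,\dd y
$$
decreases strictly in $p$ from $+\infty$ to $-\infty$. Let $q=q(\zeta)$ be its zero. Then $\EE\,e^{-qU}=1$, and $q$ has the sign of $\Psi(0,\zeta)=v$. Define positive smooth functions on $J$ by
$$
N\;=\;\EE\int_0^Uy\,e^{-qy}\,\dd y\,,\qquad \frac1b\;=\;-\int_0^1\partial_p\Psi(tq,\zeta)\,\dd t\;.
$$
Then $q=vb$. Call $\zeta$ {\it deep} if $v\ge x_*/2$, and put $l=2+|\log m|$.

\begin{lemma}\label{lem-q}
{\rm (a)} For fixed $\delta'>0$, the functions $q,b,N,1/b,1/N$ and each of their derivatives are uniformly bounded on $J\cap\{v\le x_*-\delta'\}$. On this set
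$$
b=\frac2{s_0}+\Oo(h+|v|)\,,\qquad N=\frac{s_0}2+\Oo(h+|v|)\,,\qquad q=Q(v)+h\,\zeta\,Q_1(v)+\Oo(h^2)
$$
with a fixed smooth function $Q_1$.

\noindent {\rm (b)} At deep points, $c\le qm\le Cl$.

\noindent {\rm (c)} On $J$ one has $b\ge c$, $N\ge c\,m^2/l^2$ and, for $j=1,2$,
$$
|q^{(j)}|\le C\,l^C\,m^{-1-j/2}\,,\qquad|(\log N)^{(j)}|\le C\,l^C\,m^{-j/2}\;.
$$
\end{lemma}

\proof (a) On this set each of the events $U\ge c$ and $U\le-c$ has probability at least $c$. So $|q|\le C$. The claims follow from \eqref{eq-U} and the implicit function theorem.

(b) Since $v\ge x_*/2$ and $|U|\le C$, one has $q\ge c$. Let $W=qU$ and
$$
n\;=\;q^2N\;=\;\EE\big(1-(1+W)e^{-W}\big)\;=\;\EE\big(-We^{-W}\big)\;.
$$
In the first expectation the integrand is non-negative, and it is at least $c$ when $U\ge v_0$. The second expectation is at most $qm$. Thus $c\le n\le qm$. The upper bound follows from $1=\EE\,e^{-W}\ge c\,m^Ae^{qm/2}$.

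(c) By (a) it is enough to consider a deep point. There $b=q/v\ge c$ and $N=n/q^2\ge cm^2/l^2$. Since $W\ge-Cl$, one has $\EE(|W|^je^{-W})\le C_jl^j$. Let $\partial=\sqrt m\;\dd/\dd\zeta$, with $m$ frozen at the given point. Lemma~\ref{lem-m} and $|U''|\le C$ give $q\,\partial U=\Oo(l+|W|)$ and $q\,\partial^2U=\Oo(l)$. Differentiating $\EE\,e^{-W}=1$ once and twice gives
$$
n\,\frac{\partial q}{q}=\EE\big(e^{-W}q\,\partial U\big)\,,\qquad
n\,\frac{\partial^2q}{q}=\EE\Big(e^{-W}\big(2\,\partial q\,\partial U+q\,\partial^2U-(\partial W)^2\big)\Big)\;.
$$
Successively for $j=1,2$, this shows $\partial^jq/q=\Oo(l^C)$ and $\partial^jW=\Oo(l^C(1+|W|))$. Therefore $\partial^jn=\Oo(l^C)$. As $n\ge c$, the bounds on $\log N=\log n-2\log q$ follow. \qed

The next proposition is the central estimate. For a constant $c_0$ define on $J$
\begin{equation}\label{eq-G}
G_\pm(\zeta)\;=\;N(\zeta)^{-1/2}\exp\Big(-\frac1h\int_0^\zeta\big(q\pm c_0h^2m^{-1/4}\big)\Big)\;.
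\end{equation}

\begin{proposi}\label{prop-WKB}
Let $c_0$ be large and then $h$ small. For $|\zeta|\le\zeta_3$, the quantities
$$
\alpha_\pm(\zeta)\;=\;\EE\int_0^D\frac{G_\pm(\zeta+hy)}{G_\pm(\zeta)}\,\dd y
$$
satisfy $\alpha_+<0<\alpha_-$.
\end{proposi}

\proof Fix $\zeta$ and evaluate $m,l,q,N,U$ there. Denote the integrand by $\Gamma(y)$, and set
$$
\hbar=h\sqrt m\,,\qquad K=\hbar^{-1/4}\,,\qquad\langle y\rangle=1+|y|/m\;.
$$
Assume $c_0h\max_J m^{1/4}\le1$. Then the constants below do not depend on $c_0$.

For $|y|\le2Km$ one has $h|y|\le2\hbar^{3/4}\sqrt m$, so $m(\zeta+hy)$ is comparable to $m$. Lemma~\ref{lem-q} and Taylor's formula give
\begin{equation}\label{eq-Gamma}
\Gamma(y)\;=\;e^{-qy}\Big(1-\frac h2\,q'y^2-\frac h2\,\frac{N'}N\,y\mp c_0h^2m^{-1/4}y+\Oo\big(\hbar^2l^C\langle y\rangle^4\big)\Big)\;.
\end{equation}
Here we used that the three explicit corrections are $\Oo(\hbar\,l^C\langle y\rangle^2)=\Oo(\hbar^{1/2}l^C)$, which tends to $0$ uniformly in $\zeta$.

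Along the flow, $\frac{\dd}{\dd t}U=hU'U$ and $\frac{\dd}{\dd t}U'=\Oo(hU)$. By Lemma~\ref{lem-m}, $U'^2\le C(m+|U|)$. Hence $D=U(1+\Oo(h))$ and, more precisely,
$$
D\;=\;U+\frac h2\,UU'+\Oo\big(m\hbar^2\langle U\rangle^2\big)\,,\qquad hUU'=\Oo\big(m\hbar\langle U\rangle^2\big)\;.
$$
If $|U|\le Km$, then $q(D-U)=\Oo(\hbar\,l\langle U\rangle^2)$ is small, and consequently
\begin{equation}\label{eq-end}
\int_U^D\Gamma(y)\,\dd y\;=\;e^{-qU}\Big(\frac h2\,UU'+\Oo\big(m\hbar^2l^C\langle U\rangle^4\big)\Big)\;.
\end{equation}
The remainders are averaged by means of
$$
\EE\big(\langle U\rangle^4e^{-qU}\big)\le C\,,\qquad\EE\,\Big|\int_0^U\langle y\rangle^4e^{-qy}\,\dd y\Big|\le Cm\;.
$$
For $U\le0$ these bounds follow from $|U|\le m$ and $\EE\,e^{-qU}=1$. For $U>0$ they follow from $q\ge c/m$ at deep points, and they are clear at the other points.

It remains to treat $U>Km$. This can only occur if $m\le Ch^{2/7}$, and then the whole step consists of deep points. There $q\ge c/m$ dominates the other terms of $-hG_\pm'/G_\pm$, so $\Gamma$ is decreasing. By \eqref{eq-Gamma}, the range $y\ge Km/2$ contributes $\Oo(e^{-cK})$ to $\int_0^D\Gamma$. It contributes as little to the integrals of the explicit terms in \eqref{eq-Gamma}, and $hUU'e^{-qU}=\Oo(e^{-cK})$ as well. Finally $e^{-cK}\le C\hbar^4\le Ch^2m^2$.

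Altogether,
\begin{align*}
\alpha_\pm\;=\;&\Psi(q,\zeta)+\frac h2\Big(\EE\big(UU'e^{-qU}\big)-q'\,\EE\int_0^Uy^2e^{-qy}\,\dd y-N'\Big)\\
&\mp c_0h^2m^{-1/4}N+\Oo(h^2m^2l^C)\;.
\end{align*}
The first term vanishes by the choice of $q$. The bracket vanishes too, as one sees by differentiating the definition of $N$. Since $m^{-1/4}N\ge c\,m^{7/4}l^{-2}$ and $m^{1/4}l^{C+2}$ is bounded, the term with $c_0$ dominates the remainder if $c_0$ is large. \qed

\begin{lemma}\label{lem-area}
One has $\Ss=h^{-1}\int_{-k}^kq+\Oo(h)$.
\end{lemma}

\proof The area $\Ss$ is unchanged by conjugation with $M\in{\rm GL}(2,\RR)$, since $u\mapsto|\det M|^{-1/2}Mu$ preserves area and the signs are absorbed by $\iota$. In the normal form, $\iota=1$. Write $e^X=\cosh\varkappa+\frac{\sinh\varkappa}\varkappa X$ with $\varkappa^2=-\det X$. For $u=r\,(\zeta,h^{-1})$ one has
$$
\det(u,e^Xu)=-r^2\tilde U(\zeta)\,,\qquad\tilde U=\frac{\sinh\varkappa}{\varkappa}\,U\,,\qquad\dd u=h^{-1}|r|\,\dd r\,\dd\zeta\;.
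$$
Thus $h\Ss$ is the integral over $\zeta$ of $\sup\{p\ge0:\EE\,e^{-p\tilde U}\le1\}$. For $|\zeta|\ge\zeta_3$ this supremum vanishes, because $\EE\,\tilde U=v+\Oo(h^2(1+\zeta^2))<0$. For $|\zeta|\le\zeta_3$ it is the positive part of the zero $\tilde q$ of $p\mapsto\EE\int_0^{\tilde U}e^{-py}\dd y$.

Now $\varkappa^2=h^2\big(\frac14U'^2+(1+a_2)U\big)=\Oo(h^2(m+|U|))$, and so $\tilde U=U+\Oo(m\hbar^2\langle U\rangle^2)$. Repeat the preceding proof with $\tilde U$ in place of $D$ and with $\Gamma(y)=e^{-py}$, where $p=q\pm c_0h^2m^{-1/4}$. The terms of first order in $h$ are now absent, and one finds $\mp\EE\int_0^{\tilde U}e^{-py}\dd y>0$. Hence $|\tilde q-q|\le c_0h^2m^{-1/4}$, whose integral is $\Oo(h^2)$. \qed

\section{Rotation number in the gap}\label{sec-rot}

In the coordinate $\zeta$, identity \eqref{eq-flux} reads
\begin{equation}\label{eq-K}
\int\Kk g\;\dd\nu\;=\;\frac\Rr h\int_\RR g\;,\qquad\mbox{where}\quad\Kk g(\zeta)=-\frac1h\;\EE\int_\zeta^{\zeta^+}g\;.
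\end{equation}
We therefore look for functions $g$ with $\Kk g$ close to $1$. Two a priori bounds are needed.

\begin{lemma}\label{lem-apriori}
One has $\nu(v\ge x_*/4)\le Ch$ and $\nu([-\zeta_4,-\zeta_2])\le C\Rr/h$.
\end{lemma}

\proof Let $g\ge0$ be a fixed smooth function of $v$ which vanishes for $v\le0$ and equals $1$ for $v\ge x_*/4$. Then $\Kk g=-vg+\Oo(h)$, while the right side of \eqref{eq-K} is non-negative. This proves the first bound.

Next choose a constant $\zeta_*\ge\zeta_4+1$ such that $U<0$ for $|\zeta|\ge\zeta_*-1$. Let $g$ be the indicator function of $[-\zeta_*,-\zeta_2]$. On $[1-\zeta_*,-\zeta_2]$ one has $\Kk g\ge-\EE D=-v+\Oo(h)\ge v_0$. From any other point, a step in the positive direction does not meet the support of $g$, so that $\Kk g\ge0$. Now apply \eqref{eq-K}. \qed

Extend $b$ and $N$ continuously by constants outside $J$. There, set $q=vb$ and replace $m^{-1/4}$ by $0$. Then \eqref{eq-G} defines $G_\pm$ on $\RR$. Let $\chi$ be a smooth function of $v$ with values in $[0,1]$, equal to $1$ for $v\le x_*/4$ and to $0$ for $v\ge x_*/2$. Put
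$$
g_\pm(\zeta)\;=\;\frac1h\int_\zeta^\infty\frac{G_\pm(\zeta)}{G_\pm(y)}\,(\chi b)(y)\,\dd y\;>\;0\,,\qquad Z_\pm\;=\;\int_\RR g_\pm\;.
$$
Let $Z$ be the same integral with $c_0=0$. By Lemma~\ref{lem-m}, $Z_\pm=Z(1+\Oo(h))$.

\begin{proposi}\label{prop-rot}
One has $\Rr=h\,Z^{-1}(1+\Oo(h))$.
\end{proposi}

\proof We omit the index $\pm$ where it plays no role. First let $|\zeta|\le\zeta_2$. The definition of $g$ gives
$$
g(\zeta+hy)\;=\;\frac{G(\zeta+hy)}{G(\zeta)}\,g(\zeta)-\int_0^y\frac{G(\zeta+hy)}{G(\zeta+ht)}\,(\chi b)(\zeta+ht)\,\dd t\;.
$$
Integrate over $y$ from $0$ to $D$ and average. The second term vanishes unless $v\le\frac34x_*$, where Lemma~\ref{lem-q}(a) applies. Since
$$
\EE\int_0^U\!\int_0^ye^{-q(y-t)}\,\dd t\,\dd y\;=\;\frac{v-\Psi(q,\zeta)}{q}\;=\;\frac1b\;,
$$
with the case $q=0$ obtained by continuity, it follows that
\begin{equation}\label{eq-inner}
\Kk g_\pm\;=\;-\alpha_\pm g_\pm+\chi+\Oo(h)\qquad\mbox{for }|\zeta|\le\zeta_2\;.
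\end{equation}

For $|\zeta|\ge\zeta_1$ we compare $g$ with $g_0=-1/v$. In this region $U/v=1+\xi_\sigma/v+\Oo(h)$ by \eqref{eq-U}, and $1/v$ changes by $\Oo(h)$ during one step. Both bounds are uniform up to $\zeta=\infty$. As $\xi_\sigma$ is centered,
\begin{equation}\label{eq-outer}
\Kk g_0(\zeta)\;=\;\EE\int_0^1\frac Uv\big(\zeta(t)\big)\,\dd t\;=\;1+\Oo(h)\qquad\mbox{for }|\zeta|\ge\zeta_2\;.
\end{equation}
Moreover, for $|\zeta|\ge\zeta_1$ the function $P=-hG'/G$ satisfies $P=vb+\Oo(h)\le-c$, and $hg'+Pg=-b$. Hence
$$
h\,(g-g_0)'+P\,(g-g_0)\;=\;\Oo(hg_0)\;.
$$
Solutions of the homogeneous equation decay to the left, at a rate of at least $c/h$. Since $g$ is bounded at $+\infty$, variation of constants gives $g-g_0=\Oo(hg_0)$ for $\zeta\ge\zeta_1$. In particular $Z\ge c$. On $[-\zeta_1-h,-\zeta_1]$ one has $g\ge c\,g(-\zeta_1)$, and so $g(-\zeta_1)\le CZ/h$. Variation of constants now also gives
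$$
|g-g_0|\;\le\;Chg_0+CZh^{-1}e^{-c(|\zeta|-\zeta_1)/h}\qquad\mbox{for }\zeta\le-\zeta_1\;.
$$

Let $\tilde g_\pm$ be equal to $g_\pm$ on $[-\zeta_3,\zeta_3]$ and to $g_0$ elsewhere. The last estimates show that $\int\tilde g_\pm=Z(1+\Oo(h))$. For $|\zeta|\le\zeta_2$ one has $\Kk\tilde g_\pm=\Kk g_\pm$. For $|\zeta|\ge\zeta_2$, the difference $\Kk\tilde g_\pm-\Kk g_0$ is $\Oo(h)$, apart from a term $\Oo(e^{-c/h}Z)$ on $[-\zeta_4,-\zeta_2]$. Combining this with \eqref{eq-inner}, \eqref{eq-outer} and Proposition~\ref{prop-WKB}, we obtain on the whole circle
\begin{align*}
\Kk\tilde g_+&\;\ge\;1-Ch-{\bf 1}_{\{v\ge x_*/4\}}-Ce^{-c/h}Z\,{\bf 1}_{[-\zeta_4,-\zeta_2]}\;,\\
\Kk\tilde g_-&\;\le\;1+Ch+Ce^{-c/h}Z\,{\bf 1}_{[-\zeta_4,-\zeta_2]}\;.
\end{align*}
Integrate against $\nu$. By Lemma~\ref{lem-apriori}, the last terms contribute $\Oo(e^{-c/h}Z\Rr/h)$. Thus \eqref{eq-K} gives $Z\Rr/h=1+\Oo(h)$. \qed

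\section{Application to the scaling diagram}\label{sec-appl}

\noindent{\bf Proof} of Theorem~\ref{theo-1}. A smooth function of $z$ has mean increment zero under $\nu$. The argument of $u_1+iu_2$ increases by $\pi$ in each turn. So \eqref{eq-Fur} and \eqref{eq-flux} give
$$
\int\EE\,\Delta(X_\sigma)\,\dd\nu\;=\;L\gamma_\lambda(E)+i\pi\Rr\;.
$$
The main estimate now follows from Proposition~\ref{prop-step} and Lemma~\ref{lem-moment}. By Appendix A, $\Re e\,\Omega_*\ge c\lambda^2/\rho^2$ for all $\mu$, and $\Rr_*\ge c\rho$ for $\mu\le0$. Since $\rho\ge c\lambda^{2/3}$, the relative bounds follow. \qed

\noindent{\bf Proof} of Theorem~\ref{theo-2}. Formulas \eqref{eq-main} and \eqref{eq-main2} follow from Proposition~\ref{prop-rot}, Lemma~\ref{lem-area} and the evaluation of $Z$ in Appendix B. In case (i), insert the expansion of $q$ from Lemma~\ref{lem-q}(a) into Lemma~\ref{lem-area}. The term $\zeta Q_1(v)$ is odd in $\zeta$ and drops out, which leaves $\Ss=h^{-1}I(k^2)+\Oo(h)$.

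If $\mu\ge x_*\lambda+C_0\lambda^2$, then $V_\sigma(0)\ge0$ on the support of $\pp$. Otherwise, suppose (E) and $|\Tr\,\Tt^E_{\lambda,\sigma_*}|\ge2$. Then $U_{\sigma_*}$ is non-negative at its maximum, which lies in $J$, and $U_\sigma\ge U_{\sigma_*}$ there by \eqref{eq-E}. In both cases \eqref{eq-zero} gives $\Rr=0$. \qed

\noindent{\bf Proof} of Corollary~\ref{coro}. By \eqref{eq-mu}, $\mu=a\lambda^\eta+\Oo(\lambda^{2\eta}+\lambda^2)$. Insert this in the two theorems and use \eqref{eq-A2} and \eqref{eq-A4}. In the exponential formula one has $\eta\ge1$. There the error in $\mu$ changes $\lambda^{-1/2}I(\mu/\lambda)$ by $\Oo(\lambda^{1/2})$ only. \qed

For the Anderson model at $E_b=2$ one has $\xi_\sigma=-\tilde v$, $\iota=1$ and
$$
\det(u,\Tt^E_{\lambda,\sigma}u)\;=\;u_1^2+u_2^2-(E-\lambda\tilde v)\,u_1u_2\;.
$$
Only the two quadrants $u_1u_2>0$ contribute to $\Ss$. The coordinates $u=\pm\sqrt p\,(e^{\theta/2},e^{-\theta/2})$ have Jacobian $\frac12$, and in them the set is given by $2\cosh\theta\le E-p^{-1}\log\EE\,e^{\lambda p\tilde v}$. So $-\Ss$ is the exponent in \eqref{eq-Anderson}, and that formula follows from \eqref{eq-main2}.

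\vspace{.2cm}

Finally we show that (T) cannot be omitted. For $j\ge1$, let $\tilde v$ take the value $y_j=1-2^{-j}$ with probability $e^{-l_j}$, where $l_j=2^{j^2}$. Put the remaining mass at the point of $[-1,0)$ that makes $\tilde v$ centered. Then (E) holds. Fix $\lambda$ and consider $E_j=2+\lambda y_j$.

Lowering all values larger than $y_j$ to $y_j$ gives an operator bounded above by $E_j$. By the rank inequality, $\Rr\le\pp(\tilde v>y_j)\le2e^{-l_{j+1}}$. On the other hand, $\log\EE\,e^{\lambda p\tilde v}\ge\lambda py_i-l_i$ for all $i$. Taking $i=j$ bounds the integrand in \eqref{eq-Anderson} by $\sqrt{l_j/p}$. Taking $i=j+1$ shows that it vanishes for $p\ge2^{j+1}l_{j+1}/\lambda$. Hence
$$
\Ss\;\le\;4\,\big(2^{j+1}l_jl_{j+1}/\lambda\big)^{1/2}\;=\;4\,(2^j\lambda)^{-1/2}\,l_{j+1}\;.
$$
Thus $\Rr\,e^{\Ss}\to0$ as $j\to\infty$, and \eqref{eq-main2} fails even on the logarithmic scale.

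\section*{Appendix A: Airy functions}

We collect the facts used from \cite[\S\S 9.2, 9.7, 9.9, 9.11]{DLMF}. The function ${\sf A}(y)=\Bi(y)-i\Ai(y)$ is a constant multiple of $\Ai(e^{-2\pi i/3}y)$. It therefore has no zeros in the closed upper half-plane, and the standard asymptotics of $\Ai$ apply in a slightly larger sector. Let $R={\sf A}'/{\sf A}$. For $\Im m\,y\ge0$ and with principal branches,
\begin{equation}\label{eq-A1}
c\;\le\;|{\sf A}(y)|\,(1+|y|)^{1/4}\,\big|e^{-\frac23y^{3/2}}\big|\;\le\;C\;,
\end{equation}
\begin{equation}\label{eq-A2}
R(y)=\sqrt y-\frac1{4y}+\Oo(|y|^{-5/2})\,,\qquad|R^{(j)}(y)|\le C_j(1+|y|)^{1/2-j}\;.
\end{equation}
The first formula in \eqref{eq-A2} is for $|y|\ge1$, and the second follows from it by Cauchy's estimates. For real $y$,
\begin{equation}\label{eq-A3}
|{\sf A}(y)|^2=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{yt-t^3/12}\,\dd t\,,\qquad\Im m\,R(y)=\frac1{\pi|{\sf A}(y)|^2}\;.
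\end{equation}
Hence $\Re e\,R=\frac12(\log|{\sf A}|^2)'$ is positive on $\RR$. By \eqref{eq-A2} it is at least $c/(1+|y|)$, which gives $\Re e\,\Omega_*\ge cs/\rho^2$. Similarly $\Rr_*\ge c\rho$ for $\mu\le0$. For $\mu>0$, the asymptotics of $\Bi$ give
\begin{equation}\label{eq-A4}
c\rho\le\Rr_*e^{\Ss_*}\le C\rho\,,\qquad\Rr_*e^{\Ss_*}=\frac{\sqrt\mu}\pi\big(1+\Oo(s\mu^{-3/2})\big)\;.
\end{equation}

\section*{Appendix B: A Laplace integral}

With the notation of Section~\ref{sec-rot} and $\Ss_0=h^{-1}\int_{-k}^kq$, we prove
\begin{equation}\label{eq-Z}
Z=\frac h{\Rr_*}\,e^{\Ss_0-\Ss_*}\big(1+\Oo(h^{1/3})\big)\,,\qquad Z=\frac\pi k\,e^{\Ss_0}\big(1+\Oo(h)\big)\quad\mbox{if }k^2\ge\delta\;.
\end{equation}
Let $\triangle$ be the symmetric difference of the intervals $[\zeta,y]$ and $[-k,k]$. Since $q$ has the sign of $v$,
$$
hZe^{-\Ss_0}=\iint_{\zeta<y}Fe^{-\Ee/h}\,\dd\zeta\,\dd y\,,\qquad\Ee=\int_\triangle|q|\,,\qquad F=\sqrt{\frac{N(y)}{N(\zeta)}}\;(\chi b)(y)\;.
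$$
We compare this with the case where $b$ and $F$ are replaced by $b_*=2/s_0$. With $t=y-\zeta$ and $r=(y+\zeta)/2$, the exponent is then
$$
\Ee_*\;=\;b_*\int_\triangle|v|\;=\;b_*\Big(\frac1{12}(t-2k)^2(t+4k)+tr^2\Big)\;.
$$
The Gaussian integral over $r$ and \eqref{eq-A3} give
$$
\iint b_*e^{-\Ee_*/h}\;=\;h^2\,\Rr_*^{-1}e^{-\Ss_*}\;.
$$
By \eqref{eq-A4} this is comparable to $h/\theta$, where $\theta=k+h^{1/3}$. Replacing $h$ by $h/c$ shows the same for $\iint e^{-c\Ee_*/h}$ with any fixed $c>0$.

Since $b\ge c$, one has $\Ee\ge c\,\Ee_*$. Also $F\le Ce^{\Ee/(2h)}$. Indeed, $F$ is bounded unless $\zeta$ is deep. In that case $F\le Cl/m$ with $m=m(\zeta)$, while $\triangle$ contains the interval $[\zeta-c\sqrt m,\zeta]$, on which $q\ge c/m$. Hence $\Ee\ge c\,m^{-1/2}$, and the bound follows.

The points $\zeta$, $y$ and those of $\triangle$ lie within distance $\varrho=|t-2k|+|r|$ of $\{\pm k\}$. So $|v|\le\varrho(2k+\varrho)$ at these points. Set $\bar v=\min\{1,\varrho(2k+\varrho)\}$. If $\bar v$ is small, Lemma~\ref{lem-q}(a) gives $F=b_*+\Oo(h+\bar v)$ and $\Ee=\Ee_*(1+\Oo(h+\bar v))$. Together with the previous bounds, this shows in all cases
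\begin{equation}\label{eq-diff}
\big|Fe^{-\Ee/h}-b_*e^{-\Ee_*/h}\big|\;\le\;C\,(h+\bar v)\,e^{-c\Ee_*/h}\;.
\end{equation}
Use $k|r|\le C\sqrt t\,|r|$ for $t\ge k$, and $k|r|\le C|t-2k|+r^2$ for $t<k$. This gives
$$
\bar v\;\le\;C\big(|t-2k|+\sqrt t\,|r|+\min\{1,r^2\}\big)\;.
$$
The first two terms are at most $C\Ee_*^{1/3}$ and $C\Ee_*^{1/2}$. For $t\ge h^{1/3}$, the third is at most $Ch^{-1/3}\Ee_*$. These terms contribute $\Oo(h^{4/3}/\theta)$ to the integral of \eqref{eq-diff}. For $t\le h^{1/3}$ one has $\Ee_*\ge c(k^3+tr^2)-Ch$. Integrating first over $t$, the remaining contribution is therefore at most
$$
Ce^{-ck^3/h}\int_\RR\min\{1,r^2\}\,\frac h{r^2}\,\dd r\;\le\;Ch\,e^{-ck^3/h}\;\le\;Ch^{4/3}/\theta\;.
$$
This proves the first formula in \eqref{eq-Z}.

Now let $k^2\ge\delta$. Outside a fixed small neighborhood of $(\zeta,y)=(-k,k)$ one has $\Ee_*\ge c$, so that region contributes $\Oo(e^{-c/h})$. Inside it, $F$ and $\Ee$ are uniformly smooth by Lemma~\ref{lem-q}(a). At $(-k,k)$, the function $\Ee$ has its minimum $0$ with Hessian $2kb_*{\bf 1}+\Oo(h)$, and $F=b_*+\Oo(h)$. Laplace's method gives $\iint Fe^{-\Ee/h}=\pi hk^{-1}(1+\Oo(h))$, which is the second formula.

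\end{document}
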